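\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\Cyc}{C^{\circlearrowright}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Sharp bounds for restricted orientations of random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $T_r(n,p)$ count the orientations of $G(n,p)$ whose copies of $K_r$ are all transitive, and let $S_r(n,p)$ count those with no strongly connected $K_r$. Collares, Kohayakawa, Morris and Mota estimated $\log T_r(n,p)$ and $\log S_r(n,p)$ within polylogarithmic factors. We determine both within constant factors, for every $r\ge3$ and throughout the non-trivial range of $p$, and we do the same for orientations with no directed cycle of a given length. For cyclic triangles we prove the finer bound $2^{O(n/p)}n!$ that they conjectured, and show that it is best possible. We also show that their conjecture on a single forbidden strongly connected tournament holds for one tournament of each order, but fails in general.
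\end{abstract}

\maketitle

\section{Introduction}

For a graph $G$ and an oriented graph $\vec H$, let $D(G,\vec H)$ be the number of ways to orient the edges of $G$ without creating a copy of $\vec H$. The problem of maximising this number over graphs with $n$ vertices goes back to Erd\H{o}s~\cite{Er}. It was settled for tournaments and large $n$ by Alon and Yuster~\cite{AY}; see~\cite{BJS} for further cases.

The study of $D(G,\vec H)$ for random $G$ began with Allen, Kohayakawa, Mota and Parente~\cite{AKMP}. Writing $\Cyc_r$ for the directed cycle of length $r$, they showed that $\log_2 D(G(n,p),\Cyc_r)$ drops from $(1+o(1))p\binom n2$ to $o(pn^2)$ as $p$ passes $n^{-(r-2)/(r-1)}$. Collares, Kohayakawa, Morris and Mota~\cite{CKMM} obtained a much more precise result for triangles. Here $\widetilde\Theta$ hides polylogarithmic factors.

\begin{thm}[\cite{CKMM}]\label{thm:old}
If $p\gg n^{-1/2}$, then $\log D(G(n,p),\Cyc_3)=\widetilde\Theta(n/p)$ with high probability.
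\end{thm}

Their upper bound is $6n(\log n)^2/p$, and they conjectured~\cite[Conjecture~7.5]{CKMM} that in fact $D(G(n,p),\Cyc_3)\le 2^{O(n/p)}n!$ for all $p\ge n^{-1/2}$. Our first theorem confirms this.

\begin{thm}\label{thm:triangles}
There are constants $C,c,p_0>0$ such that
\begin{equation}\label{eq:annealed}
\Ex\big[D(G(n,p),\Cyc_3)\big]\le n!\,e^{Cn/p}
\end{equation}
for all $n\in\mathbb N$ and $0<p\le1$. Moreover, if $n^{-1/2}\le p\le p_0$, then with high probability
\[ n!\,e^{cn/p}\le D\big(G(n,p),\Cyc_3\big)\le n!\,e^{(C+1)n/p}. \]
\end{thm}

The last inequality follows from~\eqref{eq:annealed} and Markov's inequality, and so holds for every $p$. When $p>p_0$ it is matched, up to a factor $e^{O(n)}$, by the acyclic orientations. Taking $p=1/2$, we also see that there are $n!\,2^{\binom n2+O(n)}$ oriented graphs on $[n]$ with no cyclic triangle. The work of K\"uhn, Osthus, Townsend and Zhao~\cite{KOTZ} gives this count with an error of $o(n^2)$ in the exponent.

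Theorem~\ref{thm:old} was extended to larger cliques in two ways in~\cite{CKMM}, again up to polylogarithmic factors. Problem~7.4 of that paper asks for these factors to be removed. The next two theorems solve this problem.

\subsubsection*{Avoiding non-transitive tournaments}
Let $T_r(n,p)$ be the number of orientations of $G(n,p)$ in which all copies of $K_r$ are transitive. For $n^{-2}\ll p\ll n^{-2/(r+1)}$ one has $\log_2T_r(n,p)=(1+o(1))p\binom n2$, see~\cite{CKMM}. We deal with all larger $p$.

\begin{thm}\label{thm:transitive}
Let $r\ge3$. With high probability,
\[
\log T_r(n,p)=
\begin{cases}
\Theta\big(p^{2-\binom r2}n^{4-r}\big)&\text{if } n^{-2/(r+1)}\le p\le n^{-2/(r+2)},\smallskip\\
\Theta\big(n/p+n\log n\big)&\text{if } p>n^{-2/(r+2)}.
\end{cases}
\]
\end{thm}

\subsubsection*{Avoiding strongly connected tournaments}
Let $S_r(n,p)$ be the number of orientations of $G(n,p)$ that contain no strongly connected $K_r$.

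\begin{thm}\label{thm:strongly}
Let $r\ge3$ and $p\ge n^{-2/(r+1)}$. With high probability,
\[ \log S_r(n,p)=\Theta\bigg(\frac{n}{p^{(r-1)/2}}+n\log n\bigg). \]
\end{thm}

The upper bound is a consequence of a result about a single forbidden oriented graph. Call $\vec H$ \emph{almost acyclic} if it is strongly connected and one of its edges lies in all of its directed cycles. Its underlying graph $H$ is \emph{$2$-balanced} if $J=H$ attains the maximum in
\[ m_2(H)=\max\bigg\{\frac{e(J)-1}{v(J)-2}: J\subset H,\ v(J)\ge3\bigg\}. \]

\begin{thm}\label{thm:general}
Let $\vec H$ be almost acyclic, with $H$ $2$-balanced, and let $p\ge n^{-1/m_2(H)}$. With high probability,
\[ \log D\big(G(n,p),\vec H\big)=\Theta\big(np^{1-m_2(H)}+n\log n\big). \]
\end{thm}

One example is the tournament $\vec Q_r$ obtained from the transitive tournament on $r$ vertices by reversing the edge from its source to its sink. Here $m_2(K_r)=(r+1)/2$. Conjecture~1.6 of~\cite{CKMM} predicts that $\log D(G(n,p),\vec H)=\widetilde\Theta(n/p^{(r-1)/2})$ for every strongly connected tournament $\vec H$ on $r$ vertices and $p\gg n^{-2/(r+1)}$. Theorem~\ref{thm:general} proves a sharp form of this for $\vec Q_r$, while in Section~\ref{sec:open} we observe that the conjecture is false in general.

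Directed cycles are also almost acyclic. For these, Campos, Collares and Mota~\cite{CCM} found the answer up to a factor of $O((\log n)^2)$, and we obtain the exact order.

\begin{cor}
Let $r\ge3$ and $p\ge n^{-(r-2)/(r-1)}$. With high probability,
\[ \log D\big(G(n,p),\Cyc_r\big)=\Theta\bigg(\frac n{p^{1/(r-2)}}+n\log n\bigg). \]
\end{cor}

Our upper bounds build an orientation one vertex at a time, as in~\cite{CKMM}, and estimate the expected number of extensions, as in~\cite{CCM}. Those papers lose logarithmic factors by describing the edges at each new vertex through a fingerprint. We avoid this loss in two different ways. For triangles, we choose carefully which vertex is added last. For the other theorems, we compare two extensions with each other, which leads to an inequality that bounds the number of extensions in terms of itself.

Section~\ref{sec:lower} contains the lower bounds, and Section~\ref{sec:triangles} the proof of~\eqref{eq:annealed}. In Section~\ref{sec:link} we prove a general bound on the number of extensions, which is applied in Sections~\ref{sec:transitive} and~\ref{sec:strongly}. We finish with some open problems. Logarithms are natural unless a base is shown, and we often use that
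\begin{equation}\label{eq:tail}
\sum_{0\le i\le t}\frac{y^i}{i!}\le\Big(\frac{ey}t\Big)^t\qquad\text{for }0<t\le y.
\end{equation}

\section{Lower bounds}\label{sec:lower}

Goddard, Kenyon, King and Schulman~\cite[Theorem~2.5]{GKKS} proved that every graph has at least $\prod_v((d(v)+1)!)^{1/(d(v)+1)}\ge\prod_v (d(v)+1)/e$ acyclic orientations. As noted in~\cite{CKMM}, this gives a lower bound for all of our problems. Indeed, for $p\gg(\log n)/n$, with high probability $G(n,p)$ has at least $(pn/6)^n$ acyclic orientations. This accounts for the term $n\log n$ in each theorem.

For the other terms we use a variant of the construction in~\cite{CKMM}. Order the vertices, and form $\lfloor n/\ell\rfloor$ disjoint \emph{blocks} of $\ell\ge2$ consecutive vertices. We consider two settings, in which $c>0$ is a small constant.
\begin{itemize}
\item[(a)] $H$ is a $2$-balanced graph containing a cycle, $p\ge n^{-1/m_2(H)}$ and $\ell=\lfloor cp^{-m_2(H)}\rfloor$. A copy of $H$ is \emph{dangerous} if it lies in a block.
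\item[(b)] $r\ge4$, $n^{-2/(r+1)}\le p\le n^{-2/(r+2)}$ and $\ell=\lfloor cn^{3-r}p^{1-\binom r2}\rfloor$. A copy of $K_r$ is \emph{dangerous} if three of its vertices lie in the same block.
\end{itemize}
An edge of $G(n,p)$ is \emph{free} if it lies in a block and in no dangerous copy.

\begin{lemma}\label{lem:free}
In both settings, with high probability there are at least $pn\ell/10$ free edges.
\end{lemma}

\begin{proof}
We have $\ell\le n$ and $pn\ell\to\infty$, so with high probability the blocks contain at least $pn\ell/9$ edges. Let $X$ count the dangerous copies. Its expectation is at most $n\ell^{v(H)-1}p^{e(H)}$ in~(a) and at most $n^{r-2}\ell^2p^{\binom r2}$ in~(b), and so $\Ex[X]\le cpn\ell$.

Given that a fixed dangerous copy is present, the expected number of dangerous copies sharing an edge with it is $O(1)$. In~(a), those meeting it in a subgraph $J$ contribute $O(\ell^{v(H)-v(J)}p^{e(H)-e(J)})$, and $e(H)-e(J)\ge m_2(H)(v(H)-v(J))$. In~(b), those meeting it in two vertices contribute $O(\ell n^{r-3}p^{\binom r2-1})=O(1)$. Those meeting it in $j\ge3$ vertices contribute $O(n^{r-j}p^{\binom r2-\binom j2})$, and the expression in brackets is log-convex in $j$ and at most $1$ for $j\in\{3,r\}$.

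Thus $X$ has variance $O(pn\ell)$, and $X\le2cpn\ell$ with high probability. The lemma follows if $c$ is small enough.
\end{proof}

Orient the free edges arbitrarily and all other edges forward. Every directed cycle then lies in a block and contains a free edge. So no copy of $H$ is strongly connected in~(a), and no copy of $K_r$ contains a cyclic triangle in~(b). We obtain $2^{pn\ell/10}$ orientations. If the value of $\ell$ in~(a) is less than $2$, then $p=\Omega(1)$ and the acyclic orientations suffice. Since $T_r(n,p)\ge D(G(n,p),\Cyc_3)=T_3(n,p)$, this proves the lower bounds in Theorems~\ref{thm:transitive},~\ref{thm:strongly} and~\ref{thm:general}.

To gain a further factor of $n!$ for triangles, we vary the order.

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:triangles}]
Use setting~(a) with $H=K_3$. For an order $v_1,\dots,v_n$, let $g_j$ be the least $g<j$ such that $v_j$ has $2\ell$ neighbours in $\{v_{j-g},\dots,v_{j-1}\}$, and let $g_j=j$ if there is no such $g$. The $g_j$ are independent, and each is dominated by a sum of $2\ell$ geometric variables of mean $1/p$. Call the order \emph{good} if $\sum_jg_j\le4n\ell/p$ and there are at least $pn\ell/10$ free edges. By Chebyshev's inequality and Lemma~\ref{lem:free}, a fixed order is good with high probability. Hence, with high probability, at least $n!/2$ orders are good.

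Suppose that a good order produces the orientation $\vec G$. Let $N_i$ count the vertices of in-degree less than $\ell$ in $\vec G[\{v_i,\dots,v_n\}]$. Backward edges lie in blocks, so $v_i$ is one of these vertices, and $v_j$ is counted only if $j-g_j<i\le j$. Therefore $\sum_iN_i\le4n\ell/p$, and so $\prod_iN_i\le(4\ell/p)^n$.

Now repeatedly delete from $\vec G$ a uniformly random vertex of current in-degree less than $\ell$. This process follows our order with probability $\prod_iN_i^{-1}$. So at most $(4\ell/p)^n$ good orders produce $\vec G$, and
\[ D\big(G(n,p),\Cyc_3\big)\ge\frac{n!}2\cdot2^{pn\ell/10}\Big(\frac p{4\ell}\Big)^n. \]
As $\ell=\Theta(p^{-2})$, this is $n!\,e^{\Omega(n/p)}$ if $p_0$ is small enough.
\end{proof}

\section{Upper bound for triangles}\label{sec:triangles}

In this section we prove~\eqref{eq:annealed}. Put $q=1-p$, and give an oriented graph $\vec G$ on $n$ vertices the weight $\mu(\vec G)=p^{e(G)}q^{\binom n2-e(G)}$. Then $Z_n=\Ex[D(G(n,p),\Cyc_3)]$ is the total weight of the $\Cyc_3$-free oriented graphs on $[n]$. We will find in every such graph a vertex, or a set of vertices, that can be removed and then put back at small cost.

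Write $N^-(B)$ for the set of vertices with an out-neighbour in $B$; it may intersect $B$. Adding a vertex with out-neighbourhood $A$ and in-neighbourhood $B$ to an oriented graph on $f$ vertices multiplies the weight by $p^{|A|+|B|}q^{f-|A|-|B|}$. If no cyclic triangle is created, then $A$ avoids $B\cup N^-(B)$. The sum of the multipliers over all such $A$ is
\begin{equation}\label{eq:psi}
\psi(B):=p^{|B|}q^{|N^-(B)\setminus B|}\le(ep)^{|B|}e^{-p|N^-(B)|}.
\end{equation}

Let $\Lambda$ be a large constant power of $2$. Put $m_0=\lceil p^{-2}\rceil$, and call the numbers $m_0,2m_0,4m_0,\dots$ \emph{scales}.

\begin{defn}
An oriented graph is \emph{$(m,\lambda)$-expanding} if, for every set $S$ of at most $m$ vertices, fewer than $\lambda m$ vertices have at most $pm$ in-neighbours outside $S$.
\end{defn}

Note that deleting at most $m$ vertices from a $(2m,\Lambda)$-expanding graph leaves an $(m,2\Lambda)$-expanding graph. The next lemma is a multi-scale form of the method of Kleitman and Winston~\cite{KW}. We write $t_+=\max\{t,0\}$.

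\begin{lemma}\label{lem:code}
Let $M$ be a scale, and suppose that $\vec F$ is $(m,2\Lambda)$-expanding for all scales $m\ge M$. If $0<x\le p/(160\Lambda)$, then
\[ \sum_{P\subset V(\vec F)}x^{|P|}\exp\Big(-\frac p2\big(|N^-(P)|-M\big)_+\Big)\le\exp\big(5/p+20\Lambda xM\big). \]
\end{lemma}

\begin{proof}
We first show that, for every scale $m\ge M$,
\begin{equation}\label{eq:onescale}
\sum_{P:\,|N^-(P)|\le m}x^{|P|}\le\exp\big(3/p+10\Lambda xm\big).
\end{equation}
Fix $J$ with $2^Jp\ge1$. Given $P$, start with $S=S_J=\emptyset$ and run stages $j=J-1,\dots,0$. In stage $j$, while some vertex of $P$ has more than $2^jpm$ in-neighbours outside $S$, place it in a set $T_j$ and add its in-neighbours to $S$. Let $S_j$ be the set $S$ at the end of the stage. Since $|S_j|\le m$, we have $|T_j|\le2^{-j}/p$.

For $0\le j\le J$, let $C_j$ be the set of all vertices with at most $2^jpm$ in-neighbours outside $S_j$. Then $P\subset C_j$, the set $C_j$ is determined by $T_{J-1},\dots,T_j$, and $|C_j|<2^{j+1}\Lambda m$ by expansion at the scale $2^jm$. So $P$ is the disjoint union of the sets $T_j\subset C_{j+1}$ and a subset of $C_0$. Given the earlier stages, the sum of $x^{|T_j|}$ over the choices of $T_j$ is at most
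\[ 4^{j2^{-j}/p}\big(1+4^{-j}x\big)^{|C_{j+1}|}\le\exp\big(j2^{-j}(\log4)/p+2^{2-j}\Lambda xm\big). \]
The subsets of $C_0$ contribute at most $e^{2\Lambda xm}$. Multiplying these bounds gives~\eqref{eq:onescale}.

By~\eqref{eq:onescale}, the sets with $|N^-(P)|\le2M$ contribute at most $\exp(3/p+20\Lambda xM)$ to the sum in the lemma. For $j\ge2$, those with $2^{j-1}M<|N^-(P)|\le2^jM$ contribute at most
\[ \exp\big(3/p+10\Lambda x2^jM-2^jpM/8\big)\le\exp\big(3/p-2^j/16\big). \]
Since $\sum_{j\ge2}\exp(-2^j/16)<2$, the lemma follows.
\end{proof}

In particular, with $x_0=p/(2000\Lambda)$ and $\vec F$ as in the lemma,
\begin{equation}\label{eq:code}
\sum_Px_0^{|P|}e^{-p|N^-(P)|/2}\le\exp\big(5/p+pM/100\big).
\end{equation}
Let $K$ be a constant that is large in terms of $\Lambda$. Call a vertex \emph{cheap} if its in-neighbourhood $B$ satisfies
\[ \psi(B)\le e^{K/p}x_0^{|B|}e^{-p|N^-(B)|/2}. \]
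The set $N^-(B)$ is unaffected by deleting this vertex, as there are no $2$-cycles.

We split the $\Cyc_3$-free oriented graphs on $[n]$ into three classes. The class $\cG_1$ consists of those that fail to be $(m,\Lambda)$-expanding for some scale $m$. Of the others, those with a cheap vertex form $\cG_2$, and the rest form $\cG_3$. Deleting a cheap vertex and applying~\eqref{eq:code} with $M=m_0$, we obtain
\begin{equation}\label{eq:G2}
\mu(\cG_2)\le e^{(K+6)/p}\,nZ_{n-1}.
\end{equation}

\begin{lemma}\label{lem:G1}
$\mu(\cG_1)\le\sum_{k=1}^n\binom nkZ_{n-k}$.
\end{lemma}

\begin{proof}
Given $\vec G\in\cG_1$, let $m$ be the largest scale for which it is not $(m,\Lambda)$-expanding, and put $k=\Lambda m/2$. There are disjoint sets $S$ and $Y$, with $|S|\le m$ and $|Y|=k$, such that each vertex of $Y$ has at most $pm$ in-neighbours outside $S$. We may assume that every vertex of $S$ has an out-neighbour in $Y$. By the choice of $m$, the graph $\vec F=\vec G-Y$ satisfies~\eqref{eq:code} with $M=k$. It suffices to show that, for fixed $Y$ and $\vec F$, these graphs $\vec G$ have total weight at most $\mu(\vec F)$.

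The set $Y$ spans at most $pmk$ edges. By~\eqref{eq:tail}, the choices for $\vec G[Y]$ have total weight at most
\[ e^{-p\binom k2}\sum_{i\le pmk}\frac{(epk^2)^i}{i!}\le e^{-p\binom k2}\big(e^2\Lambda/2\big)^{2pk^2/\Lambda}\le e^{-pk^2/3}. \]
For $y\in Y$, let $B_y$ be its set of in-neighbours in $\vec F$, and take all further neighbourhoods in $\vec F$. Since $S\subset\bigcup_yB_y$, we have
\[ \sum_y|N^-(B_y)|\ge\frac12|N^-(S)|+\frac12\sum_y|N^-(B_y\setminus S)|. \]
So, by~\eqref{eq:psi}, the choices for the edges between $Y$ and $\vec F$ contribute a factor of at most
\[ \sum_{|S|\le m}e^{-p|N^-(S)|/2}\cdot\bigg((1+ep)^m\sum_{|P|\le pm}(ep)^{|P|}e^{-p|N^-(P)|/2}\bigg)^k. \]
Recall that $1/p\le pm=2pk/\Lambda$ and that $\Lambda$ is large. By~\eqref{eq:code}, the expression in large brackets is at most
\[ \exp\big(epm+pm\log(2000e\Lambda)+5/p+pk/100\big)\le e^{pk/50}. \]
Similarly, the sum over $S$ is at most $x_0^{-m}\exp(5/p+pk/100)\le e^{pk^2/50}$, because $\log(1/p)\le pm$. Since $1/50+1/50<1/3$, we are done.
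\end{proof}

The class $\cG_3$ contains, for example, graphs that begin with a large bipartite piece. Here we choose a vertex $v$ whose second in-neighbourhood is smallest, and remove an in-neighbour $y$ of $v$. The in-neighbours of $y$ lie in the second in-neighbourhood of $v$, and the cost of describing them is cancelled by the restriction on the out-neighbours of $y$.

\begin{lemma}\label{lem:G3}
$\mu(\cG_3)\le e^{O(1/p)}\,nZ_{n-1}$.
\end{lemma}

\begin{proof}
Implicit constants in this proof depend on $\Lambda$ but not on $K$. Let $\vec G\in\cG_3$, let $u$ be a vertex of minimum in-degree $d$, and write $s(y)=|N^-(N^-(y))|$. As no vertex is cheap, \eqref{eq:psi} gives
\begin{equation}\label{eq:notcheap}
L\,d^-(y)>p\,s(y)+2K/p\qquad\text{for all }y,
\end{equation}
where $L=2\log(2000e\Lambda)$. In particular $pd>2K/L$, so we may assume that $pd$ is large.

We next note that $q$ is bounded away from zero. Let $B=N^-(u)$ and $b=|N^-(B)\setminus B|$. Some vertex of $B$ has at most $d/2$ in-neighbours in $B$, so $d\le2b$ and $|N^-(B)|\le3b$. Since $u$ is not cheap, $q^b>(2000\Lambda)^{-2b}e^{-3b/2}$. That is, $q>q_0:=(2000\Lambda)^{-2}e^{-3/2}$.

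Let $M$ be the least scale with $M\ge Ld/p$, so that $M\le2Ld/p$, and put
\[ x=\frac1{160\Lambda pM}\qquad\text{and}\qquad\kappa=2\log\frac p{q_0x}. \]
Then $x\le p/(160\Lambda)$ and $1<\kappa=O(\log(pd))$. Choose $v$ with $s(v)$ minimal. By~\eqref{eq:notcheap}, $s(v)\le s(u)\le M$. Expansion at the scale $M$, applied to $S=N^-(N^-(v))$, shows that $d^-(v)<\Lambda M$.

List the in-neighbours of $v$ as $y_1<y_2<\cdots$. Put $S_i=N^-(\{y_1,\dots,y_i\})$ and $R_i=s(v)-|S_{i-1}|$. Call $y_i$ \emph{good} if
\begin{equation}\label{eq:good}
\kappa\,|S_i\setminus S_{i-1}|\le pR_i+1/p.
\end{equation}
The sequence $R_i+p^{-2}$ is non-increasing and stays between $p^{-2}$ and $2M$. It shrinks by a factor of $1-p/\kappa$ or better whenever $y_i$ is not good. So the number of $y_i$ that are not good is at most
\[ (\kappa/p)\log(2p^2M)=O\big((\log(pd))^2/p\big)\le d/4. \]
Hence there are at least $d/2$ good vertices other than $u$. Let $y=y_i$ be one of them, and let $\vec F=\vec G-y$. Then $\vec F$ is $(m,2\Lambda)$-expanding for all scales $m$.

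Fix $y$ and $\vec F$. There are at most two possibilities for $d$, since the minimum in-degree of $\vec F$ is $d-1$ or $d$. Given $d$, apply expansion with $S=\emptyset$ at the least scale $m\ge\Lambda M/p$. This shows that there are at most $4\Lambda^2M/p=O(d/p^2)$ possibilities for $v$. The set $S'=S_{i-1}\setminus\{y\}$ is determined by $\vec F$, $v$ and $y$.

It remains to sum over $B=N^-(y)$. Put $P=B\setminus S'$, so that $|P|=|S_i\setminus S_{i-1}|$. By the minimality of $s(v)$ we have $|N^-(B)|\ge s(v)\ge|S'|+R_i$. Also $|N^-(B)|\ge|N^-(P)|$ and $|S'|\le M$. Therefore
\[ |N^-(B)|-|S'|\ge\frac12R_i+\frac12\big(|N^-(P)|-M\big)_+. \]
Now $\psi(B)\le(p/q)^{|B|}q^{|N^-(B)|}$ and $(p/q)e^{-\kappa/2}\le x$. Together with~\eqref{eq:good}, this gives
\[ \psi(B)\le(p/q)^{|B\cap S'|}q^{|S'|}\cdot e^{1/(2p)}\,x^{|P|}\exp\Big(-\frac p2\big(|N^-(P)|-M\big)_+\Big). \]
The factor $(p/q)^{|B\cap S'|}q^{|S'|}$ sums to exactly $1$ over the choices of $B\cap S'$. By Lemma~\ref{lem:code}, the remaining factors sum to at most $e^{6/p}$ over the choices of $P$.

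Each $\vec G$ has been counted for at least $d/2$ choices of $y$, and so
\[ \mu(\cG_3)\le\sum_{y}\sum_{\vec F}\mu(\vec F)\sum_d\frac2d\cdot O\Big(\frac d{p^2}\Big)\cdot e^{6/p}\le e^{O(1/p)}\,nZ_{n-1}.\qedhere \]
\end{proof}

\begin{proof}[Proof of~\eqref{eq:annealed}]
We use induction on $n$, starting from $Z_0=1$. By~\eqref{eq:G2} and Lemmas~\ref{lem:G1} and~\ref{lem:G3}, there is an absolute constant $C'$ such that
\[ Z_n\le\sum_{k=1}^n\binom nkZ_{n-k}+e^{C'/p}nZ_{n-1}\le n!\,e^{Cn/p}\bigg(\sum_{k\ge1}e^{-Ck/p}+e^{(C'-C)/p}\bigg). \]
The last factor is at most $1$ if $C$ is large enough.
\end{proof}

\section{Extending an orientation to a new vertex}\label{sec:link}

Orienting the edges at a new vertex means splitting its neighbourhood into an out-neighbourhood $A$ and an in-neighbourhood $B$. In our problems, placing certain vertices in $A$ forces another vertex into $A$, and likewise for $B$. We now count such splittings in an abstract setting.

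Let $V$ be a finite set. For $U\subset V$, let $U_\theta$ be the random subset containing each element of $U$ independently with probability $\theta$. A \emph{rule} is a pair $(W,u)$ with $u\in V$, $W\subset V\setminus\{u\}$ and $1\le|W|\le r$. For a set of rules $\cR$ and $X\subset V$, write
\[ \cR(X)=\{u:(W,u)\in\cR\text{ for some }W\subset X\}. \]
An ordered pair $(X,Y)$ of disjoint sets is \emph{$\cR$-separated} if $\cR(X)\cap Y=\cR(Y)\cap X=\emptyset$.

\begin{defn}\label{def:dense}
We say that $\cR$ is \emph{$(p,\beta,\delta,s_0)$-dense} if the following holds for every $U\subset V$ and every integer $s$ with $s_0(p|U|/s)^\beta\le s\le p|U|$. At most $\delta^s\binom{|U|}s^2$ pairs of $s$-subsets of $U$ are $\cR$-separated.
\end{defn}

Given two sets of rules $\cR^+$ and $\cR^-$, a \emph{colouring} of $N\subset V$ is a partition $N=A\cup B$ with $\cR^+(A)\cap B=\cR^-(B)\cap A=\emptyset$. The restriction of a colouring to a subset is again a colouring. Let $\nu(N)$ be the number of colourings of $N$.

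\begin{prop}\label{prop:link}
For all $r\in\mathbb N$ and $\beta\ge0$ there are $\delta,C>0$ such that the following holds. If $0<p\le1$, $s_0\ge1+\log(|V|+1)$, and both $\cR^+$ and $\cR^-$ are $(p,\beta,\delta,s_0)$-dense, then
\[ \Ex[\nu(V_p)]\le e^{Cs_0}. \]
\end{prop}

For the proof, choose $\kappa>0$ small in terms of $r$. Then choose $0<\eta\le\kappa/4$ such that
\begin{equation}\label{eq:eta}
(1-\kappa/8)(1-\eta)^{-\beta}<1.
\end{equation}
Put $\eps=\eta/2$, and let $\delta$ be sufficiently small. Implicit constants depend only on $r$ and $\beta$. Throughout, $0<\theta\le p/2$ and $\sigma(\theta)=s_0(p/\theta)^\beta$. Finally, let
\[ F(A,B)=V\setminus\big(\cR^+(A)\cup\cR^-(B)\big) \]
be the set of vertices on which $(A,B)$ forces nothing.

The first lemma is the key step. Two colourings with classes of the same size differ on a separated pair, and this pair is not forced by their common part.

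\begin{lemma}\label{lem:CS}
For every $U\subset V$,
\begin{equation}\label{eq:CS}
\Ex\big[\nu(U_\theta)^2\big]\le e^{O(\sigma(\theta))}\,\Ex\bigg[\sum_{(A,B)}e^{\eps\theta|F(A,B)\cap U|}\bigg],
\end{equation}
where the sum is over the colourings of $U_\theta$. Consequently,
\begin{equation}\label{eq:crude}
\Ex\big[\nu(U_\theta)^2\big]^{1/2}\le e^{\eps\theta|U|+O(\sigma(\theta))}.
\end{equation}
\end{lemma}

\begin{proof}
We claim that, for every $U'\subset V$,
\begin{equation}\label{eq:pairs}
\sum_{(X,Y)}(2\theta)^{|X|+|Y|}\le e^{\eps\theta|U'|+O(\sigma(\theta))},
\end{equation}
where the sum is over $\cR^+$-separated pairs of subsets of $U'$ with $|X|=|Y|$. Put $\lambda=\theta|U'|$, and fix $0<\zeta<1$ with $(2e/\zeta)^{2\zeta}\le e^\eps$. The sum is at most $e^{4\lambda}$, so we may assume that $\lambda\ge\zeta^{-\beta-1}\sigma(\theta)$. Then Definition~\ref{def:dense} applies to $U'$ and $s=\lceil\zeta\lambda\rceil$.

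By~\eqref{eq:tail}, the terms with $|X|<s$ contribute at most $(2e/\zeta)^{2\zeta\lambda}\le e^{\eps\lambda}$. For $j\ge s$, the proportion of pairs of $j$-sets that are separated is at most $\delta^s$, as one sees by passing to random $s$-subsets. These terms therefore contribute at most $\delta^se^{4\lambda}\le1$. This proves~\eqref{eq:pairs}.

By the Cauchy--Schwarz inequality, $\nu(N)^2$ is at most $|V|+1$ times the number of pairs of colourings $(A_1,B_1)$, $(A_2,B_2)$ of $N$ with $|A_1|=|A_2|$. Such a pair is determined by
\[ A=A_1\cap A_2,\qquad B=B_1\cap B_2,\qquad X=A_1\cap B_2,\qquad Y=B_1\cap A_2. \]
Here $(A,B)$ is a colouring of $A\cup B$, and $(X,Y)$ is $\cR^+$-separated with $|X|=|Y|$. Each vertex of $X\cup Y$ receives both colours in colourings that extend $(A,B)$, so $X\cup Y\subset F(A,B)$. Moreover, for $N\subset U$,
\[ \Prob(U_\theta=N)\le(2\theta)^{|X|+|Y|}\,\Prob(U_\theta=A\cup B). \]
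Summing over $(X,Y)$ by means of~\eqref{eq:pairs}, with $U'=F(A,B)\cap U$, gives~\eqref{eq:CS}.

The right-hand side of~\eqref{eq:CS} is at most $e^{\eps\theta|U|+O(\sigma(\theta))}\,\Ex[\nu(U_\theta)^2]^{1/2}$, and~\eqref{eq:crude} follows.
\end{proof}

Next we show that a random sample forces a constant proportion of any large set.

\begin{lemma}\label{lem:shrink}
Let $U\subset V$, and suppose that $\lambda=\theta|U|$ is at least a sufficiently large constant times $\sigma(\theta)$. With probability at least $1-e^{-\kappa\lambda}$, every colouring $(A,B)$ of $U_\theta$ satisfies $|F(A,B)\cap U|\le(1-\kappa)|U|$.
\end{lemma}

\begin{proof}
By Chernoff's inequality, $|U_\theta|\ge\lambda/2$ with probability at least $1-e^{-\lambda/8}$. In that case one colour class has size at least $\lambda/4$. By symmetry, it suffices to show that with probability at least $1-2e^{-\lambda}$, every $A\subset U_\theta$ with $|A|\ge\lambda/4$ has $|\cR^+(A)\cap U|\ge\kappa|U|$.

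Suppose that $A$ violates this. Put $s=\lceil\lambda/20\rceil$ and $g=\lceil\lambda/(20r+20)\rceil$. Take a maximal family of disjoint sets $W\cup\{u\}\subset A$ with $(W,u)\in\cR^+$.

If the family has fewer than $g$ members, then it leaves at least $2s$ vertices of $A$ uncovered. These contain an $\cR^+$-separated pair of $s$-sets. The probability that $U_\theta$ contains such a pair is at most $\delta^s\binom{|U|}s^2\theta^{2s}\le\delta^se^{2\lambda}\le e^{-\lambda}$.

Otherwise $U_\theta$ contains disjoint sets $P$ and $Q$ with $|Q|=g$, $Q\subset\cR^+(P)$ and $|\cR^+(P)\cap U|<\kappa|U|$. The probability of this is at most
\[ \sum_{P\subset U}\theta^{|P|}\Big(\frac{e\kappa\lambda}g\Big)^g\le e^\lambda\big((20r+20)e\kappa\big)^g\le e^{-\lambda}, \]
since $\kappa$ is small in terms of $r$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:link}]
Define $\Psi(\theta)=\Ex\big[\sum_{(A,B)}e^{\eps\theta|F(A,B)|}\big]$, where the sum is over the colourings of $V_\theta$. Note that $1\le\Psi(\theta)\le(2e)^{|V|}$. With $\theta'=(1-\eta)\theta$, we will show that
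\begin{equation}\label{eq:contract}
\log\Psi(\theta)\le(1-\kappa/8)\log\Psi(\theta')+O(\sigma(\theta)).
\end{equation}

Write $V_\theta=V_{\theta'}\cup V_\rho$ as a union of independent samples, and put $\gamma=\eps\theta$. Then $\rho=\eta\theta/(1-\theta')$, so $2\gamma\le\rho\le4\gamma$ and $\sigma(\rho)=O(\sigma(\theta))$. Condition on $V_{\theta'}$, fix a colouring $(A',B')$ of it, and let $U=F(A',B')$ and $m=|U|$.

An extension $(A,B)$ of $(A',B')$ to $V_\theta$ is determined by its restriction $(A'',B'')$ to $U_\rho=V_\rho\cap U$, since all other colours are forced. It also satisfies $F(A,B)\subset F(A'',B'')\cap U$. We apply Lemma~\ref{lem:shrink} to $U_\rho$, together with~\eqref{eq:crude}, and use the Cauchy--Schwarz inequality on the event that the lemma fails. The expected sum of $e^{\gamma|F(A,B)|}$ over the extensions is then at most
\[ e^{\eps\rho m+O(\sigma(\theta))}\big(e^{(1-\kappa)\gamma m}+e^{\gamma m-\kappa\rho m/2}\big)\le e^{(1-\kappa/2)\gamma m+O(\sigma(\theta))}. \]
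If $\rho m$ is too small for Lemma~\ref{lem:shrink} to apply, then the expected sum is at most $e^{\rho m+\gamma m}=e^{O(\sigma(\theta))}$, so the final bound still holds.

Since $(1-\kappa/2)\gamma\le(1-\kappa/4)\eps\theta'$, H\"older's inequality now yields
\[ \Psi(\theta)\le e^{O(\sigma(\theta))}\,\Ex\bigg[\sum_{(A',B')}e^{(1-\kappa/4)\eps\theta'|F(A',B')|}\bigg]\le e^{O(\sigma(\theta))}\,\Psi(\theta')^{1-\kappa/4}\,\Ex[\nu(V_{\theta'})]^{\kappa/4}. \]
By~\eqref{eq:CS}, we have $\Ex[\nu(V_{\theta'})]\le e^{O(\sigma(\theta))}\Psi(\theta')^{1/2}$. This proves~\eqref{eq:contract}.

Iterate~\eqref{eq:contract}, starting from $\theta=p/2$. As $\Psi$ is bounded, \eqref{eq:eta} gives
\[ \log\Psi(p/2)\le O(s_0)\sum_{j\ge0}(1-\kappa/8)^j(1-\eta)^{-\beta j}=O(s_0). \]
Finally, split $V_p$ uniformly at random into sets $N_1$ and $N_2$, each distributed as $V_{p/2}$. Then $\nu(V_p)\le\nu(N_1)\nu(N_2)$, and so $\Ex[\nu(V_p)]\le\Ex[\nu(V_{p/2})^2]\le e^{O(s_0)}$ by~\eqref{eq:CS}.
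\end{proof}

\section{Avoiding non-transitive tournaments}\label{sec:transitive}

The upper bound in Theorem~\ref{thm:transitive} follows from Theorem~\ref{thm:triangles} when $r=3$, and from the next theorem otherwise.

\begin{thm}\label{thm:Tupper}
Let $r\ge4$ and $p\ge n^{-2/(r+1)}$, and put $\hat p=p\cdot\min\{1,n^{r-3}p^{\binom r2-3}\}$. With high probability, $\log T_r(n,p)=O(n/\hat p+n\log n)$.
\end{thm}

Write $G=G(n,p)$, and split $[n]$ into four parts of nearly equal size. Let $V'$ be the union of two of them, and let $W=[n]\setminus V'$. For $v\in V'$, call an edge $xy$ of $G[V'\setminus\{v\}]$ \emph{$v$-active} if $v$, $x$ and $y$ have $r-3$ common neighbours in $W$ that form a clique. This notion does not depend on the edges from $v$ to $V'$. The following application of Janson's inequality is proved in the appendix.

\begin{lemma}\label{lem:active}
There are $c,C>0$ such that, with $t=\lceil C(\log n)/\hat p\rceil$, the following holds with high probability. For every $v\in V'$ and all disjoint $t$-sets $X,Y\subset V'\setminus\{v\}$, at least $c\hat pt^2$ edges between $X$ and $Y$ are $v$-active.
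\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:Tupper}]
Write $V'=\{v_1,\dots,v_{n'}\}$ and $V_i=\{v_1,\dots,v_i\}$. Let $D_i$ count the orientations of $G[V_i]$ in which no cyclic triangle extends to a $K_r$ using vertices of $W$. Every edge lies in one of the six possible sets $V'$, so it is enough to show that $\log D_{n'}=O(n/\hat p+n\log n)$ with high probability.

Let $\cE_i$ be the event that the conclusion of Lemma~\ref{lem:active} holds whenever $X,Y\subset V_i$. Condition on $G[V_i]$ and on all edges meeting $W$, and suppose that $\cE_i$ holds. Fix an orientation counted by $D_i$, and let $v=v_{i+1}$. For each $v$-active edge $x\to y$ in $V_i$, put the rule $(\{x\},y)$ in $\cR^+$ and the rule $(\{y\},x)$ in $\cR^-$. Any extension counted by $D_{i+1}$ gives a colouring $(N^+(v),N^-(v))$ of $N(v)\cap V_i$, and this set is a $p$-random subset of $V_i$.

Take $\delta$ from Proposition~\ref{prop:link} with $\beta=0$. We claim that $\cR^+$ and $\cR^-$ are $(p,0,\delta,s_0)$-dense for $s_0=C'(1/\hat p+\log n)$, if $C'$ is large. For both sets of rules, a disjoint pair is separated exactly when no active edge joins its two sets.

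Let $U\subset V_i$, $m=|U|$ and $s_0\le s\le pm$, and put $\alpha=(\delta/3e^2)^2$. Either $p\le1/\log n$ or $\hat p=p$, so $m\ge s_0/p\ge C'(\log n)/\hat p\ge2t/\alpha$. If $Y\subset U$ and $|Y|\ge\alpha m$, then fewer than $t$ vertices of $U$ have less than $c\hat p|Y|/2$ active edges to $Y$. Indeed, a set $X$ of $t$ such vertices would contradict $\cE_i$, by averaging over the $t$-subsets of $Y\setminus X$.

We count sequences $(x_1,\dots,x_s,y_1,\dots,y_s)$ in $U$ with no active edge $x_jy_k$. Let $Y_j$ be the set of vertices of $U$ with no active edge to $\{x_1,\dots,x_j\}$. At most $\alpha^sm^{2s}$ sequences have $|Y_s|<\alpha m$. In any other sequence, the inequality $|Y_j|\le(1-c\hat p/2)|Y_{j-1}|$ holds for at most $2\log(1/\alpha)/(c\hat p)\le s/2$ indices $j$. For each remaining index, $x_j$ is one of fewer than $t\le\alpha m$ vertices determined by $Y_{j-1}$. So there are at most $(3\sqrt\alpha)^sm^{2s}$ sequences in total. Since $m^s\le e^ss!\binom ms$, there are at most $\delta^s\binom ms^2$ separated pairs, as claimed.

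As $\cE_{i+1}\subset\cE_i$, Proposition~\ref{prop:link} gives
\begin{equation}\label{eq:step}
\Ex\big[D_{i+1}\mathbf 1_{\cE_{i+1}}\big]\le e^{O(s_0)}\,\Ex\big[D_i\mathbf 1_{\cE_i}\big].
\end{equation}
Hence $\Ex[D_{n'}\mathbf 1_{\cE_{n'}}]\le e^{O(s_0n)}$. The theorem follows from Lemma~\ref{lem:active} and Markov's inequality.
\end{proof}

\section{Avoiding strongly connected tournaments and longer cycles}\label{sec:strongly}

Since $S_r(n,p)\le D(G(n,p),\vec Q_r)$, the upper bounds in Theorems~\ref{thm:strongly} and~\ref{thm:general} both follow from the next result, which does not require $H$ to be $2$-balanced.

\begin{thm}\label{thm:Hupper}
Let $\vec H$ be almost acyclic and $0<p\le1$. With high probability,
\[ \log D\big(G(n,p),\vec H\big)=O\big(np^{1-m_2(H)}+n\log n\big). \]
\end{thm}

Write $r=v(H)$ and $m_2=m_2(H)$, and let $y\to x$ be an edge that lies in all directed cycles of $\vec H$. Every edge of $\vec H$ lies in a directed cycle, so $y\to x$ is the only edge entering $x$ and the only edge leaving $y$. Thus $\vec H-x$ is acyclic and has $y$ as a sink. For an oriented graph $\vec F$, define
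\begin{align*}
\cR^+(\vec F)&=\big\{\big(\phi(N^+(x)),\phi(y)\big):\phi\text{ embeds }\vec H-x\text{ in }\vec F\big\},\\
\cR^-(\vec F)&=\big\{\big(\phi(N^-(y)),\phi(x)\big):\phi\text{ embeds }\vec H-y\text{ in }\vec F\big\}.
\end{align*}
If a vertex $v$ is added to $\vec F$ without creating a copy of $\vec H$, then $(N^+(v),N^-(v))$ is a colouring for these rules. Otherwise $v$ could play the role of $x$ or of $y$.

To verify that these rules are dense, we use the container theorem of Balogh, Morris and Samotij~\cite[Theorem~2.2]{BMS}; see also Saxton and Thomason~\cite{ST}. Multiple edges are allowed, and $\Delta_j(\cH)$ is the maximum number of edges containing $j$ given vertices.

\begin{thm}\label{thm:containers}
For all $k\in\mathbb N$ and $a,\eps>0$ there is $a'>0$ such that the following holds. Let $\cH$ be a non-empty $k$-uniform hypergraph on $\Omega$, let $0<\tau<1$, and suppose that $\Delta_j(\cH)\le a\tau^{j-1}e(\cH)/|\Omega|$ for $1\le j\le k$. Then there is a family $\mathcal S$ of subsets of $\Omega$ of size at most $a'\tau|\Omega|$, and for each $S\in\mathcal S$ a set $f(S)$ spanning fewer than $\eps e(\cH)$ edges, such that every independent set $I$ satisfies $S\subset I\subset S\cup f(S)$ for some $S\in\mathcal S$.
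\end{thm}

The proof of the next lemma is in the spirit of Nenadov and Steger's proof~\cite{NS} of the random Ramsey theorem. To get a small enough failure probability, we test the graph against linearly many random pairs at once.

\begin{lemma}\label{lem:dense}
For every $\delta>0$ there are $C,\eta>0$ such that the following holds whenever $1\le s\le m$ and $m\ge C(m/s)^{m_2}$. With probability at least $1-e^{-\eta sm}$, every orientation $\vec F$ of $G(m,s/m)$ has at most $\delta^s\binom ms^2$ pairs of $s$-sets that are $\cR^+(\vec F)$-separated.
\end{lemma}

\begin{proof}
We may assume that $\delta\le1/e$ and $s\le m/2$. Put $\alpha=\delta^{12}/2$, and choose positive constants $\xi$, $\eta$, $\zeta$ and $1/C$, each small in terms of $\vec H$ and the preceding ones. Let $\pi=s/m$ and $h=\lceil\eta m\rceil$.

Independently of $G(m,\pi)$, choose independent uniformly random $s$-sets $X_z^i\subset[m]$ for $z\in[h]$ and $i\in\{1,2\}$. Let $\mathcal B$ be the event that, for some orientation $\vec F$, all $h$ pairs $(X_z^1,X_z^2)$ are $\cR^+(\vec F)$-separated. If $G(m,\pi)$ violates the conclusion, then $\mathcal B$ has conditional probability at least $\delta^{sh}$. So it is enough to prove that $\Prob(\mathcal B)\le\delta^{2sh}$.

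Let $\Omega$ consist of the ordered pairs of distinct elements of $[m]$, which we call \emph{arcs}, together with the triples in $[h]\times\{1,2\}\times[m]$. For each $z\in[h]$, each $i\in\{1,2\}$ and each injection $\phi\colon V(H)\setminus\{x\}\to[m]$, form a hyperedge from
\begin{itemize}
\item the arcs of $\phi(\vec H-x)$,
\item the triples $(z,i,\phi(u))$ with $u\in N^+(x)$, and
\item the triple $(z,3-i,\phi(y))$.
\end{itemize}
This defines an $e(H)$-uniform hypergraph $\cH$ with $|\Omega|\le3m^2$ and $hm^{r-1}\le e(\cH)\le2hm^{r-1}$. If $\mathcal B$ holds, then the edges of $\vec F$ and the triples $(z,i,w)$ with $w\in X_z^i$ form an independent set $I$.

Any $j$ elements of a hyperedge correspond to $j$ edges of $H$, which span at least $2+(j-1)/m_2$ vertices. Hence $\Delta_j(\cH)=O(\tau^{j-1}m^{r-2})$, where $\tau=m^{-1/m_2}\le C^{-1/m_2}\pi$. By Theorem~\ref{thm:containers}, we obtain a family $\mathcal S$ of sets of size at most $\zeta sh$, such that each $f(S)$ spans fewer than $\xi hm^{r-1}/2$ hyperedges. Write $K_z^i=\{w:(z,i,w)\in f(S)\}$. We claim that each $S\in\mathcal S$ satisfies one of the following.
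\begin{itemize}
\item[(i)] At least $\xi m^2$ pairs in $[m]$ carry no arc of $f(S)$.
\item[(ii)] For at least $h/2$ values of $z$, one of $K_z^1$ and $K_z^2$ has fewer than $\alpha m$ elements.
\end{itemize}

Suppose that (i) fails and that $|K_z^1|,|K_z^2|\ge\alpha m$. Sample $4^r$ vertices from each of these two sets, uniformly and independently. With probability at least $1/2$, the sampled vertices are distinct and $f(S)$ contains a tournament on them. Each of the two samples then contains a transitive subtournament on $2r$ vertices. At least half of the edges between these go in the same direction, so some vertex of one has $r$ in-neighbours in the other.

We thus find a transitive tournament on $r-1$ vertices whose sink lies in one sample and whose other vertices lie in the other. It contains a copy of $\vec H-x$ with $y$ at the sink, and so gives a hyperedge with index $z$ inside $f(S)$. A fixed set of $r-1$ vertices is sampled with probability $O((\alpha m)^{1-r})$, so $f(S)$ spans at least $\xi m^{r-1}$ hyperedges with index $z$. This can happen for fewer than $h/2$ values of $z$, which proves the claim.

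Fix $S\in\mathcal S$. We bound the probability that $S\subset I\subset S\cup f(S)$ for some orientation $\vec F$. We may assume that $S$ has at most one arc on each pair. The pairs underlying these arcs must be edges, and the triples of $S$ must be present, which has probability at most $\pi^{|S|}$.

In case~(i), at least $\xi m^2/2$ further pairs must be non-edges. This has probability at most $e^{-\xi sm/2}\le\delta^{3sh}$. In case~(ii), suppose that $|K_z^i|<\alpha m$ and that $S$ prescribes $j$ elements of $X_z^i$. The other $s-j$ elements must lie in $K_z^i$, which has conditional probability at most $(2\alpha)^{s-j}$. Together, these conditions give a factor of at most $(2\alpha)^{sh/2-|S|}\le(2\alpha)^{sh/4}=\delta^{3sh}$.

Finally, $\pi|\Omega|\le3sh/\eta$, and so by~\eqref{eq:tail},
\[ \Prob(\mathcal B)\le\delta^{3sh}\sum_{S\in\mathcal S}\pi^{|S|}\le\delta^{3sh}\Big(\frac{3e}{\eta\zeta}\Big)^{\zeta sh}\le\delta^{2sh}.\qedhere \]
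\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Hupper}]
Put $\beta=m_2-1$ and take $\delta$ from Proposition~\ref{prop:link}. Let $s_0=C'(p^{-\beta}+\log n)$, where $C'$ is large, and write $G=G(n,p)$. Let $\cE_i$ be the event that $\cR^+(\vec F)$ and $\cR^-(\vec F)$ are $(p,\beta,\delta,s_0)$-dense for every orientation $\vec F$ of $G[\{1,\dots,i\}]$, and that the same is true for all smaller values of $i$.

Suppose that $|U|=m$ and $s_0(pm/s)^\beta\le s\le pm$. Then $m\ge C'(m/s)^{m_2}$ and $s\ge C'\log n$. We may couple $G[U]$ so that it contains $G(m,s/m)$, and adding rules can only reduce the number of separated pairs. Apply Lemma~\ref{lem:dense} to $\vec H$, and also to its reverse in order to handle $\cR^-$. With probability at least $1-n^{-4m}$, the bound in Definition~\ref{def:dense} holds for $U$ and $s$ in every orientation, even if only the rules coming from $G[U]$ are used. A union bound over $U$ and $s$ shows that $\cE_n$ holds with high probability.

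Let $D_i=D(G[\{1,\dots,i\}],\vec H)$. The neighbourhood of $i+1$ in $\{1,\dots,i\}$ is a $p$-random set, independent of $G[\{1,\dots,i\}]$. So Proposition~\ref{prop:link} gives~\eqref{eq:step} again, and hence $\Ex[D_n\mathbf 1_{\cE_n}]\le e^{O(s_0n)}$. Markov's inequality completes the proof.
\end{proof}

\section{Open problems}\label{sec:open}

\subsection{General forbidden structures}
Theorem~\ref{thm:general} does not extend to all strongly connected tournaments. The reason is simple, and may have been noticed before.

\begin{prop}\label{prop:counter}
Suppose that the vertex set of $\vec H$ cannot be partitioned into two sets that induce acyclic subgraphs. If $p\gg n^{-2}$, then $\log_2D(G(n,p),\vec H)\ge(1/4+o(1))pn^2$ with high probability.
\end{prop}

\begin{proof}
Split $[n]$ into two halves and orient each half acyclically. No orientation of the edges between the halves creates a copy of $\vec H$.
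\end{proof}

For example, take the Paley tournament on $\mathbb Z_7$, in which $i\to j$ when $j-i\in\{1,2,4\}$. It is strongly connected, and each out-neighbourhood is a cyclic triangle. So it has no acyclic set of four vertices, and Proposition~\ref{prop:counter} applies. This disproves Conjecture~1.6 of~\cite{CKMM}. It also answers Question~7.7 of that paper in the negative, since for constant $p$ the formula proposed there is $\widetilde\Theta(n)$.

\begin{prob}
For which strongly connected tournaments $\vec H$ on $r$ vertices is it true that, for all $p\gg n^{-2/(r+1)}$, with high probability $\log D(G(n,p),\vec H)=\widetilde\Theta(n/p^{(r-1)/2})$?
\end{prob}

\subsection{The leading constant}
Our arguments do not identify the constants in the exponents, even for triangles.

\begin{prob}
Let $n^{-1/2}\ll p\ll1/\log n$. Does $(p/n)\log D(G(n,p),\Cyc_3)$ converge in probability, and if so, to what limit?
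\end{prob}

An answer would probably require a description of a typical $\Cyc_3$-free orientation, as asked for in~\cite[Problem~7.3]{CKMM}.

\appendix
\section*{Appendix}

We use Janson's inequality in the following form (see~\cite[Chapter~2]{JLR}). Consider a random set whose elements are present independently, and a family of subsets of the ground set. Let $\mu$ be the expected number of members of the family that are present. Let $\overline\Delta$ be the expected number of ordered pairs of intersecting members, possibly equal, that are both present. Then the probability that no member is present is at most $\exp(-\mu^2/2\overline\Delta)$.

\begin{proof}[Proof of Lemma~\ref{lem:active}]
With high probability, every $v\in V'$ has at least $pn/4$ neighbours in $W$. Fix $v$, $X$ and $Y$. Condition on the edges from $v$ to $W$, and choose a set $W_v$ of $\lceil pn/4\rceil$ neighbours of $v$ in $W$. Let $E$ be the number of $v$-active edges between $X$ and $Y$.

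Delete each edge between $X$ and $Y$ independently with probability $1/2$. Consider the copies of $K_{r-1}$ with one vertex in $X$, one in $Y$ and $r-3$ in $W_v$. If all $E$ active edges are deleted, then no such copy survives. We apply Janson's inequality, classifying pairs of copies by their numbers $i$ and $j$ of common vertices in $X\cup Y$ and in $W_v$. This gives
\[ \Ex\big[2^{-E}\big]\le\exp\Big(-\Omega\big(\min\Phi_{i,j}\big)\Big),\qquad\text{where}\quad\Phi_{i,j}=t^i(pn)^jp^{\binom{i+j}2}, \]
and the minimum is over $0\le i\le2$ and $0\le j\le r-3$ with $i+j\ge2$.

We check that $\Phi_{i,j}\ge\hat pt^2$ for large $n$. The assumption $p\ge n^{-2/(r+1)}$ implies that $np^{r/2}\ge n^{1/(r+1)}$ and $1/\hat p\le pn$.
\begin{itemize}
\item We have $\Phi_{2,j}=pt^2(np^{(j+5)/2})^j$. This is log-concave in $j$, and it equals $pt^2$ at $j=0$ and $pt^2n^{r-3}p^{\binom r2-3}$ at $j=r-3$.
\item For $j\ge1$, we have $\Phi_{1,j}=t(np^{(j+3)/2})^j\ge tn^{1/(r+1)}$, whereas $\hat pt^2=O(t\log n)$.
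\item For $j\ge2$, we have $\Phi_{0,j}=pn(np^{(j+2)/2})^{j-1}\ge n^{1/(r+1)}/\hat p$, whereas $\hat pt^2=O((\log n)^2/\hat p)$.
\end{itemize}
Thus $\Ex[2^{-E}]\le\exp(-2c\hat pt^2)$ for some $c>0$ that depends only on $r$. By Markov's inequality,
\[ \Prob\big(E<c\hat pt^2\big)\le\exp(-c\hat pt^2)\le n^{-4t}, \]
provided that $C\ge4/c$. A union bound over the at most $n^{2t+1}$ choices of $v$, $X$ and $Y$ finishes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AKMP} P.~Allen, Y.~Kohayakawa, G.~O.~Mota and R.~F.~Parente, \emph{On the number of orientations of random graphs with no directed cycles of a given length}, Electron. J. Combin. \textbf{21} (2014), \#P1.52.

\bibitem{AY} N.~Alon and R.~Yuster, \emph{The number of orientations having no fixed tournament}, Combinatorica \textbf{26} (2006), 1--16.

\bibitem{BMS} J.~Balogh, R.~Morris and W.~Samotij, \emph{Independent sets in hypergraphs}, J. Amer. Math. Soc. \textbf{28} (2015), 669--709.

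\bibitem{BJS} M.~Buci\'c, O.~Janzer and B.~Sudakov, \emph{Counting $H$-free orientations of graphs}, arXiv:2106.08845.

\bibitem{CCM} M.~Campos, M.~Collares and G.~O.~Mota, \emph{Counting orientations of random graphs with no directed $k$-cycles}, arXiv:2209.03339.

\bibitem{CKMM} M.~Collares, Y.~Kohayakawa, R.~Morris and G.~O.~Mota, \emph{Counting restricted orientations of random graphs}, Random Structures Algorithms \textbf{56} (2020); arXiv:1811.03080.

\bibitem{Er} P.~Erd\H{o}s, \emph{Some new applications of probability methods to combinatorial analysis and graph theory}, Proceedings of the Fifth Southeastern Conference on Combinatorics, Graph Theory and Computing, 1974, 39--51.

\bibitem{GKKS} W.~Goddard, C.~Kenyon, V.~King and L.~J.~Schulman, \emph{Optimal randomized algorithms for local sorting and set-maxima}, SIAM J. Comput. \textbf{22} (1993), 272--283.

\bibitem{JLR} S.~Janson, T.~\L uczak and A.~Ruci\'nski, \emph{Random graphs}, Wiley, 2000.

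\bibitem{KW} D.~J.~Kleitman and K.~J.~Winston, \emph{On the number of graphs without $4$-cycles}, Discrete Math. \textbf{41} (1982), 167--172.

\bibitem{KOTZ} D.~K\"uhn, D.~Osthus, T.~Townsend and Y.~Zhao, \emph{On the structure of oriented graphs and digraphs with forbidden tournaments or cycles}, J. Combin. Theory Ser. B \textbf{124} (2017); arXiv:1404.6178.

\bibitem{NS} R.~Nenadov and A.~Steger, \emph{A short proof of the random Ramsey theorem}, Combin. Probab. Comput. \textbf{25} (2016), 130--144.

\bibitem{ST} D.~Saxton and A.~Thomason, \emph{Hypergraph containers}, Invent. Math. \textbf{201} (2015), 925--992.

\end{thebibliography}

\end{document}
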